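\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Kneser's theorem for quotient sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an arbitrary group with $|A^{-1}A|<2|A|$, and let $L$ be the stabilizer of $A^{-1}A$. We prove that
$$|A^{-1}A|=2|AL|-|L|$$
and that, up to translation, $AL$ belongs to one of four explicit families. This characterizes the sets with $|A^{-1}A|<2|A|$. It also shows that a conjecture of Lev is true without its normalizer condition and false with it.

If $|A^{-1}A|<\frac74|A|$, then $A^{-1}A$ is a union of at most $160$ cosets of a normal subgroup of the group it generates. Both constants are optimal.
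\end{abstract}

\maketitle

\section{Introduction}

The \emph{quotient set} of a subset $A$ of a group is
$$A^{-1}A=\{x^{-1}y : x,y\in A\}.$$
Its \emph{stabilizer} is the subgroup $L=\{g : A^{-1}Ag=A^{-1}A\}$. Since $A^{-1}A$ is symmetric, multiplication on the left gives the same subgroup.

Kneser's Theorem \cite{kneser} says that finite subsets of an abelian group with $|AB|<|A|+|B|$ satisfy $|AB|=|AH|+|BH|-|H|$, where $H$ is the stabilizer of $AB$. Olson \cite{olson} showed that in a non-abelian group such a product need not be periodic on the left, on the right or in the middle. Freiman \cite{freiman} described the sets with $|A^2|<\frac85|A|$. Tao treated quotient sets up to the golden ratio and suggested, in a passage quoted in \cite{ham}, that the right threshold is $2$.

Hamidoune \cite{ham} proved two results in this direction. For $|A^{-1}A|\le 2|A|-2$ he obtained a partial periodicity statement, which has an exceptional coset and may concern $AA^{-1}$ instead of $A^{-1}A$. For $|A^{-1}A|<\frac53|A|$ he showed that $A^{-1}A$ is a union of at most six cosets of a normal subgroup of $\langle A^{-1}A\rangle$. Weak forms of Kneser's Theorem up to the ratio $2$ are due to Tao \cite{tao} and Sanders \cite{sanders}. Lev \cite{lev} characterized the sets with $|A^{-1}A|<\frac53|A|$ and proposed a conjecture for the range between $\frac53$ and $2$.

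DeVos \cite{devos} gave a recursive classification of all finite pairs with $|AB|<|A|+|B|$, and deduced a form of Kneser's Theorem in which the period varies, by conjugation, from point to point. The pairs $(A^{-1},A)$ fall within the scope of that classification, where graphs and cyclic and dihedral progressions already appear. We do not use it, and we know of no derivation of the results below from it.

Our first result, Theorem \ref{kneser}, is that Kneser's Theorem holds unchanged for quotient sets in every group:
$$|A^{-1}A|<2|A|\quad\Longrightarrow\quad |A^{-1}A|=2|AL|-|L|.$$
This yields Lev's conjecture with its normalizer condition removed (Corollary \ref{cover}). With that condition, the conjecture fails already in the alternating group of order $12$.

Our second result, Theorem \ref{structure}, determines $A$. Suppose, as we may, that $A$ contains $1$ and generates the group $G$. Then $|A^{-1}A|<2|A|$ if and only if $A$ is obtained by deleting fewer than $|L|/2$ elements from one of the following sets, each of which comes with a subgroup $L$:
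\begin{itemize}
\item a union $H\cup Ha$, where $H$ is any finite subgroup;
\item a set $S$ such that $G$ is the disjoint union of $S$ and $St$, where $L$ has index $2$ in $L\cup Lt$;
\item the preimage of an interval under an action of $G$ on a cycle or a line;
\item such a preimage, for a dihedral action, in which the two end fibres are cut in complementary ways.
\end{itemize}

Our third result, Theorem \ref{periodic}, finds the exact range in which Hamidoune's conclusion about normal subgroups survives. If $|A^{-1}A|<\frac74|A|$, then there is a normal subgroup $K$ of $\langle A^{-1}A\rangle$ with
$$KA^{-1}A=A^{-1}AK=A^{-1}A\quad\text{and}\quad |A^{-1}A|\le160|K|.$$
The constant $160$ is attained, and at the ratio $\frac74$ no constant works.

The hypothesis of the first two results cannot be weakened. For $n\ge2$, the set $(\{1,\dots,n-1\}\times\Z_2)\cup\{(0,0),(n,0)\}$ in $\Z\times\Z_2$ has $2n$ elements, while its quotient set has $4n$ elements and a trivial stabilizer. On the other hand, both results extend to compact sets in locally compact groups, unimodular or not, and we prove them in that generality. Kemperman \cite{kemperman} obtained a periodicity theorem for products in locally compact groups, but without Kneser's equality.

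We regard $A$ as a clique in the Cayley graph defined by $A^{-1}A$. The main tool is the exchange argument behind Hajnal's lemma \cite{hajnal} on the intersection and union of maximum cliques. Ideas from this circle were applied to vertex-transitive graphs with larger cliques by Cranston and Rabern \cite{cr}. To deal with cliques that are not maximum, we combine the exchange with a minimal choice modelled on Hamidoune's atoms. Refining a periodic part of the product in this way recalls DeVos's proof \cite{devos2} of Kneser's Theorem. Apart from Hall's Theorem and standard facts on Haar measure, the only outside result we need is Tutte's Theorem on cubic graphs, in the last section.

\section{Preliminaries}

In Sections 2, 3 and 5, $G$ is a locally compact Hausdorff group and $|X|$ is the left Haar measure of $X$. For the results on finite sets, give $G$ the discrete topology. Then compact means finite, every set is open, $|X|$ is the cardinality, and Lemma \ref{compact} is trivial.

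Fix a compact set $D$ with $1\in D=D^{-1}$. A \emph{clique} is a compact set $X$ with $X^{-1}X\subset D$. Left translates of cliques are cliques, and a clique containing $1$ is contained in $D$.

\begin{lemma}\label{compact}\
\begin{enumerate}[(i)]
\item Let $B\subset D$ be compact and non-empty, and let $V$ be open. Among the cliques which contain $1$ and meet $B$, there are some of largest measure. Among these, there is one which minimizes $|X\cap V|$.
\item The measure of an intersection of compact sets is the infimum of the measures of the finite subintersections.
\item A non-empty compact set $K$ with $KK\subset K$ is a subgroup. It is open if $|K|>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-empty compact subsets of $D$ form a compact space in the Vietoris topology. The cliques in (i) form a closed subspace, which contains $\{1,b\}$ for $b\in B$. By outer regularity, $X\mapsto|X\cap F|$ is upper semicontinuous for every closed $F$. Maximize first with $F=D$, and then, over the closed set of maximizers, with $F=D\setminus V$. This proves (i). Outer regularity also gives (ii), and (iii) is standard.
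\end{proof}

A pair $(I,U)$ of compact sets is \emph{admissible} if $I\subset U$ and $I^{-1}U\subset D$. The next lemma is Hajnal's exchange.

\begin{lemma}\label{exchange}
Let $(I,U)$ be admissible and let $X$ be a clique. Then $X'=I\cup(X\cap U)$ is a clique, $(I\cap X,U\cup X)$ is admissible, and
$$|I\cap X|+|U\cup X|=|I|+|U|+|X|-|X'|.$$
\end{lemma}

\begin{proof}
The first two assertions follow from the definitions. For the third, add $|X'|=|I|+|X\cap U|-|I\cap X|$ to $|U\cup X|=|U|+|X|-|X\cap U|$.
\end{proof}

\section{Kneser's equality}

Let $\omega$ be the largest measure of a clique. It exists by Lemma \ref{compact}(i) with $B=\{1\}$. Cliques of measure $\omega$ are called \emph{maximum}. Let $\mathcal M$ be the family of maximum cliques containing $1$, let $L$ be its intersection, and let $E$ be its union.

\begin{proposition}\label{maximum}
Suppose that $|D|<2\omega$. Then $L$ is a compact open subgroup, and every maximum clique is a union of left cosets of $L$. Moreover $E=E^{-1}=LEL$ and $|E|=2\omega-|L|$.
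\end{proposition}

\begin{proof}
Let $M_1,\dots,M_s\in\mathcal M$. Start from the pair $(M_1,M_1)$ and apply Lemma \ref{exchange} with $X=M_2,\dots,M_s$ in turn. Since $|X'|\le\omega=|X|$ at each step,
\begin{equation}\label{hajnal}
|M_1\cap\dots\cap M_s|+|M_1\cup\dots\cup M_s|\ge2\omega.
\end{equation}
Hence $|L|\ge2\omega-|D|>0$.

If $M$ is a maximum clique and $x\in M$, then $x^{-1}M\in\mathcal M$, so $xL\subset M$. Thus $ML=M$. It follows that $LL\subset L$, and $L$ is a compact open subgroup. As $D$ meets finitely many cosets of $L$, the family $\mathcal M$ is finite. The set $E$ is the union of the sets $M^{-1}M$ with $M\in\mathcal M$, so $E=E^{-1}=LEL$. Finally, \eqref{hajnal} gives $2\omega-|L|\le|E|\le|D|<2\omega$, and both $|E|$ and $\omega$ are multiples of $|L|$.
\end{proof}

A set $A$ need not be a maximum clique for $D=A^{-1}A$. The next proposition removes this difficulty.

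\begin{proposition}\label{large}
Every clique $X$ with $2|X|>|D|$ satisfies $X^{-1}X\subset E$.
\end{proposition}

\begin{proof}
Suppose not. Proposition \ref{maximum} applies, so $B=D\setminus E$ is compact and symmetric, and some left translate of $X$ contains $1$ and meets $B$. Let $\beta$ be the largest measure of a clique which contains $1$ and meets $B$, and let $\mathcal X$ be the family of such cliques of measure $\beta$. Then
$$|D|<2\beta\quad\text{and}\quad\beta<\omega.$$
Choose $X_1\in\mathcal X$ with $\alpha=|X_1\cap L|$ as small as possible. We claim that
\begin{equation}\label{alpha}
|X\cap B|\ge\alpha\quad\text{for all }X\in\mathcal X.
\end{equation}
Indeed, take $z\in X\cap B$. Then $z^{-1}X\in\mathcal X$, so $|X\cap zL|\ge\alpha$. Also $X\cap zL\subset B$, because $X\subset D$ and $EL=E$.

Let $X_2,\dots,X_s\in\mathcal X$. Start from the admissible pair $(L,E)$, for which $|L|+|E|=2\omega$, and apply Lemma \ref{exchange} with $X=X_1,\dots,X_s$ in turn. The first step lowers $|I|+|U|$ by at most $\omega-\beta$. At each later step we have $1\in I\subset X_1\cap L$, and there are two cases.
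\begin{itemize}
\item If $X\cap U$ meets $B$, then $X'$ contains $1$ and meets $B$, so $|X'|\le\beta$.
\item Otherwise $X'\subset I\cup(X\setminus B)$, so $|X'|\le\alpha+(\beta-\alpha)=\beta$ by \eqref{alpha}.
\end{itemize}
Thus the later steps do not lower $|I|+|U|$. Since $U\subset D$ throughout, the set $K=L\cap\bigcap_{X\in\mathcal X}X$ satisfies
\begin{equation}\label{bigK}
|K|\ge\omega+\beta-|D|>\omega-\beta>0.
\end{equation}

We next show that $XK=X$ for $X\in\mathcal X$. Let $x\in X$. If $x^{-1}X$ meets $B$, then it belongs to $\mathcal X$ and so contains $K$. Otherwise $x^{-1}X\subset E$, and $X\cup xL$ is a clique since $LE=E$. By the definition of $\beta$, the open set $xL\setminus X$ is null, and hence empty. In both cases $xK\subset X$.

It follows that $KK\subset K$, so $K$ is an open subgroup of $L$. Both $\beta$ and $\omega$ are therefore multiples of $|K|$. Hence $|K|\le\omega-\beta$, contrary to \eqref{bigK}.
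\end{proof}

\begin{theorem}\label{kneser}
Let $A$ be a compact subset of $G$ with $|A^{-1}A|<2|A|$. Then the stabilizer $L$ of $A^{-1}A$ is a compact open subgroup, and
$$LA^{-1}AL=A^{-1}A,\qquad |A^{-1}A|=2|AL|-|L|.$$
Moreover, for $D=A^{-1}A$, the set $AL$ is a maximum clique, and the maximum cliques containing $1$ have intersection $L$ and union $D$.
\end{theorem}

\begin{proof}
Put $D=A^{-1}A$ and define $L$ and $E$ as at the start of this section. Proposition \ref{large} gives $D=E$. By Proposition \ref{maximum}, $LDL=D$ and $|D|=2\omega-|L|$. The set $AL$ is thus a clique. Its measure is a multiple of $|L|$ and exceeds $|D|/2=\omega-|L|/2$, so it equals $\omega$.

It remains to see that $L$ is the whole stabilizer. Suppose that $Dg=D$, so that $g^{-1}D=D$. For every $M\in\mathcal M$ the set $M\cup gL$ is a clique, whence $gL\subset M$. Thus $g\in L$.
\end{proof}

\begin{corollary}\label{cover}
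Let $n$ be a positive integer and let $A$ be a finite set with $|A^{-1}A|<(2-\frac1{n+1})|A|$. Then there are a finite subgroup $L$ and a set $A_0\subset A$ with $|A_0|\le n$ such that $A\subset A_0L$, $|A_0L|=|A_0||L|$,
$$A^{-1}A=LA_0^{-1}A_0L\quad\text{and}\quad|A^{-1}A|=(2|A_0|-1)|L|.$$
\end{corollary}

\begin{proof}
Let $L$ be the stabilizer, and let $A_0$ contain one element of $A$ from each left coset of $L$ that meets $A$. With $k=|A_0|$, Theorem \ref{kneser} gives $2k-1<(2-\frac1{n+1})k$, that is, $k\le n$. The rest is immediate from the theorem.
\end{proof}

Lev's conjecture \cite[Conjecture 1]{lev} asks for this conclusion, for some finite subgroup $L$, with the extra condition that $A_0$ lies in one left coset of the normalizer of $L$. He proved it for $n\le2$. We now show that it fails for every $n\ge3$.

\begin{example}\label{arc}
Let a finite group $G$ act faithfully and arc-transitively on a connected $k$-regular graph, where $k\ge2$. Fix an edge $e$ and an end $v$ of $e$. Let $L$ be the stabilizer of $e$ and put $A=\{g:v\in ge\}$. Then
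$$A^{-1}A=\{g:ge\cap e\ne\emptyset\},\quad |A|=k|L|,\quad|A^{-1}A|=(2k-1)|L|,$$
and $A^{-1}A$ generates $G$. The stabilizer of $A^{-1}A$ contains $L$, and its order divides $|A^{-1}A|$. Suppose that $2k-1$ is prime and that the graph has more than $2k-1$ edges. Then $A^{-1}A$ is not a subgroup, so its stabilizer is exactly $L$.

For the alternating group of order $12$ acting on $K_4$, we get $|A|=6$ and $|A^{-1}A|=10<\frac74|A|$. A subgroup as in Lev's conjecture would stabilize $A^{-1}A$ and have order $10/(2|A_0|-1)$, so it would be $L$. But $A$ is too large to lie in a coset of the normalizer of $L$, which has order $4$.
\end{example}

\section{Critical graphs}

Let $\Gamma$ be a connected, locally finite, simple graph on which a group $G$ acts vertex-transitively. Write $N(u)$ for the set of neighbours of $u$, and $N[u]=N(u)\cup\{u\}$. Let $k$ be the clique number, and call the cliques with $k$ vertices \emph{blocks}. We say that $\Gamma$ is \emph{critical} if, for every vertex $u$, we have $|N[u]|=2k-1$ and the blocks through $u$ have union $N[u]$ and intersection $\{u\}$. In particular, distinct vertices have distinct sets $N[u]$.

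We put $\Z_\infty=\Z$ and regard $\infty$ as even.

\begin{theorem}\label{graphs}
A critical graph satisfies one of the following.
\begin{enumerate}[(a)]
\item Every vertex lies in at most two blocks.
\item There are exactly $2k$ vertices.
\item The vertices can be labelled by $\Z_m$, where $2k<m\le\infty$, so that the blocks are the intervals $[i,i+k-1]$ and $G$ acts by maps $i\mapsto\pm i+c$.
\item We have $k=j\ell$ with $j\ge3$ odd and $\ell\ge2$. The vertex set is partitioned into sets $P_i$ of size $\ell$, for $i\in\Z_m$, where $m$ is even and $2j<m\le\infty$. The group $G$ permutes these sets by maps $i\mapsto i+2c$ and $i\mapsto1-i+2c$. There is an involution $\sigma$ of the vertex set which commutes with $G$ and exchanges $P_i$ and $P_{i+j}$ for even $i$. Every block is obtained from a set $P_i\cup\dots\cup P_{i+j}$, with $i$ even, by deleting one vertex from each pair $\{x,\sigma x\}$ with $x\in P_i$.
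\end{enumerate}
\end{theorem}

The graphs in (a) are line graphs, and those in (d) are among the fuzzy circular interval graphs of Chudnovsky and Seymour \cite{cs} or their infinite analogues. The proof occupies the rest of this section, in which $\Gamma$ is critical.

\begin{lemma}\label{pairs}
For every vertex $u$, the set $N(u)$ can be partitioned into $k-1$ pairs $\{x,x^*\}$ of non-adjacent vertices. Every block through $u$ contains exactly one vertex of each pair. If three blocks have a common vertex, then their \emph{majority}, the set of vertices lying in at least two of them, is a block.
\end{lemma}

\begin{proof}
Let $M_1,\dots,M_s$ be the blocks through $u$. Let $I_i$ and $U_i$ be the intersection and the union of the first $i$ of them. Take $i\ge2$ and $Y\subset I_{i-1}\setminus M_i$, and let $Y'$ be the set of vertices of $M_i$ which have a non-neighbour in $Y$. Then $Y'\subset M_i\setminus U_{i-1}$. Since $(M_i\setminus Y')\cup Y$ is a clique, $|Y'|\ge|Y|$. By Hall's Theorem, $I_{i-1}\setminus M_i$ can be matched into $M_i\setminus U_{i-1}$ by non-edges.

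The sets $I_{i-1}\setminus M_i$ partition $M_1\setminus\{u\}$. The sets $M_i\setminus U_{i-1}$ are disjoint subsets of $N[u]\setminus M_1$, which has $k-1$ elements. This gives the partition, and the second assertion follows by counting. The majority of three blocks through $u$ is a clique which contains $u$ and one vertex of each pair, so it is a block.
\end{proof}

Fix such a partition for each $u$, and call $x^*$ the \emph{partner} of $x$ at $u$. Note that if two blocks through $u$ differ only by the replacement of $x$ with $y$, then $x$ and $y$ are partners at $u$.

Write $\Omega(x,y,\dots)$ for the set of blocks containing $x,y,\dots$. The sets $\Omega(u,x)$ with $x\in N(u)$ are the \emph{halves} at $u$. They are non-empty, and $\Omega(u,x^*)=\Omega(u)\setminus\Omega(u,x)$. A vertex \emph{splits} an edge $uz$ if it lies in some but not all members of $\Omega(u,z)$.

\begin{lemma}\label{transfer}
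If $x$ and $y$ split the edge $uz$, then $\Omega(u,x)\subset\Omega(u,y)$ if and only if $\Omega(z,x)\subset\Omega(z,y)$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to deduce $\Omega(u,x)\subset\Omega(u,y)$ from $\Omega(u,z,x)\subset\Omega(u,z,y)$. Let $y^*$ be the partner of $y$ at $u$, and suppose that a block contains $u,x,y^*$. There are also blocks containing $u,z,x$ and $u,z,y^*$. The majority of these three blocks contains $u,z,x,y^*$, a contradiction.
\end{proof}

From now on we assume that (a) and (b) both fail. In particular, $k\ge3$.

\begin{lemma}\label{close}
For adjacent vertices $u$ and $v$, the following are equivalent:
\begin{enumerate}[(1)]
\item $\Omega(u,v)$ is maximal under inclusion among the halves at $u$;
\item the blocks containing $u$ and $v$ have no other common vertex;
\item $|N[u]\setminus N[v]|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (2) implies (1). Let $v^*$ be the partner of $v$ at $u$. If (2) holds and $x\in N(u)\setminus\{v,v^*\}$, then some block through $u$ and $v$ omits $x^*$, and so contains $x$. This gives (3). If (3) holds, then $N[u]\setminus N[v]=\{v^*\}$, and therefore
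\begin{equation}\label{flip}
\text{replacing $v^*$ with $v$ in a block through $u$ and $v^*$ gives a block.}
\end{equation}
Applying this, if necessary, to a block through $u$ and $x^*$, we find a block through $u$ and $v$ which omits any given $x\in N(u)\setminus\{v,v^*\}$. This gives (2).

Assume (1). Let $\Lambda$ be the intersection of the blocks in $\Omega(u,v)$, and let $W$ be the set of vertices which split $uv$. The halves at $u$ are of three kinds: those containing $\Omega(u,v)$, their complements, and those defined by vertices of $W$. The same is true at $v$. The total numbers of halves at $u$ and at $v$ agree by transitivity, and the numbers of the third kind agree by Lemma \ref{transfer}. There is only one half of the first kind at $u$, and hence only one at $v$. Thus $\Omega(v,y)=\Omega(u,v)$ for all $y\in\Lambda\setminus\{v\}$. By (1), any vertex of $\Lambda\setminus\{u\}$ can play the role of $v$. Consequently, a block containing two vertices of $\Lambda$ contains all of $\Lambda$.

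For $x\in\Lambda$, the set $N(x)$ consists of $\Lambda\setminus\{x\}$, the partners of these vertices, and $W$. If $W$ were empty, then $x$ would lie in only two blocks, so $W\ne\emptyset$. Choose a block $M_x$ through $x$ which does not contain $\Lambda$. It meets $\Lambda$ only in $x$, and it contains half of the vertices of $W$.

Suppose that $|\Lambda|\ge3$. Then there are distinct $x,y\in\Lambda$ and a vertex $w\in W\cap M_x\cap M_y$. Take a block $M\supset\Lambda\cup\{w\}$. The majority of $M,M_x,M_y$ is a block which meets $\Lambda$ in exactly $\{x,y\}$, a contradiction. Hence (2) holds.
\end{proof}

We call adjacent vertices \emph{close} if they satisfy these conditions. By (2), the relation is symmetric.

\begin{lemma}\label{twins}
Distinct vertices $v,v'$ have $N(v)\ne N(v')$.
\end{lemma}

\begin{proof}
Suppose that $N(v)=N(v')$ and let $x\in N(v)$. Replacing $v$ with $v'$ in a block through $x$ and $v$ gives a block, so $v$ and $v'$ are partners at $x$. Every block through $x$ thus contains $v$ or $v'$, and $N[x]\subset N[v]\cup\{v'\}$. By connectedness, $N[v]\cup\{v'\}$ is the whole vertex set, so (b) holds.
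\end{proof}

\begin{lemma}\label{ends}
For every vertex $u$, there are distinct vertices $v_1,v_2$ close to $u$ whose partners $w_1,w_2$ at $u$ satisfy $\Omega(u,w_1,w_2)=\emptyset$ and have the following properties. Let $Z$ be the set of $z\in N(u)$ for which $\Omega(u,z,w_1)$ and $\Omega(u,z,w_2)$ are both non-empty.
\begin{enumerate}[(i)]
\item If $z\in Z$, then $N[u]\cup N[z]=N[u]\cup N[v_1]=N[u]\cup N[v_2]$.
\item The vertices close to $u$ are $v_1$, $v_2$ and those of $Z$.
\item If a pair of partners at $u$ misses $Z$, then one of its vertices lies in every block of $\Omega(u,w_1)$, and the other lies in every block of $\Omega(u,w_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a longest chain $\Omega(u,x_1)\subsetneq\dots\subsetneq\Omega(u,x_r)$ of halves at $u$. By transitivity, $r$ does not depend on $u$.

Suppose that $r=1$. Then any two adjacent vertices are close. Take $v\in N(u)$ and let $u'$ be the vertex of $N[v]\setminus N[u]$. Since $N[v]\setminus N[u']=\{u\}$, the vertex $u'$ is adjacent to all of $N(u)\setminus\{v^*\}$. Repeating the argument with a vertex of $N(u)\setminus\{v,v^*\}$ in place of $v$, we get $N(u')=N(u)$, contrary to Lemma \ref{twins}.

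So $r\ge2$. Put $v_1=x_1^*$ and $v_2=x_r$, so that $w_1=x_1$ and $w_2=x_r^*$. The halves of $v_1$ and $v_2$ are maximal, so both vertices are close to $u$. Since $\Omega(u,w_1)\subset\Omega(u,v_2)$, we have $v_1\ne v_2$ and $\Omega(u,w_1,w_2)=\emptyset$.

Let $z\in Z$. All the $x_i$ and $x_i^*$ split $uz$. By Lemma \ref{transfer}, the sequences $x_1,\dots,x_r$ and $x_r^*,\dots,x_1^*$ give longest chains of halves at $z$. Hence $v_1$ and $v_2$ are close to $z$. As $w_i\in N[z]\setminus N[v_i]$, the distinct sets $N[u]$ and $N[z]$ both lie in $N[v_i]\cup\{w_i\}$, which has $2k$ elements. This proves (i), and shows that $z$ is close to $u$.

Conversely, let $v\notin Z$ be close to $u$. Then $\Omega(u,v)\subset\Omega(u,v_i)$ for some $i$, so $v=v_i$ by Lemma \ref{close}(2). This proves (ii). Finally, (iii) holds because every block through $u$ contains one of any two partners.
\end{proof}

Let $Q(u)$ consist of $u$ and the vertices close to $u$, and put $N^+(u)=\bigcup_{x\in Q(u)}N[x]$. Call $\Gamma$ \emph{thick} if $|N^+(u)|=2k$, and \emph{thin} otherwise.

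\begin{proposition}\label{thin}
If $\Gamma$ is thin, then (c) holds, with a labelling in which the close pairs are the consecutive ones.
\end{proposition}

\begin{proof}
By Lemma \ref{ends}(i) and (ii), $Z$ is empty and every vertex is close to exactly two others. Let $(u_i)_{i\in\Z}$ be a walk along close pairs with $u_{i-1}\ne u_{i+1}$ for all $i$. By Lemma \ref{ends}(iii), there is a unique block $M_i$ containing $u_i$ but not $u_{i-1}$, there is a unique block $M_i'$ containing $u_i$ but not $u_{i+1}$, and $M_i\cap M_i'=\{u_i\}$.

Let $w$ be the vertex of $N[u_{i+1}]\setminus N[u_i]$, so that $w\in M_{i+1}$. Since $\Gamma$ is thin, $w\notin N[u_{i-1}]$, and hence $u_{i-1}\notin M_{i+1}$. By \eqref{flip}, replacing $w$ with $u_i$ in $M_{i+1}$ gives a block, which must be $M_i$.

Now let $z\in M_i\setminus\{u_i\}$. We have just seen that $z\in M_{i+1}$. Since $z\notin M_i'$, we have $\Omega(z,u_i)\subset\Omega(z,u_{i+1})$, and the block $M_{i+1}$ shows that the inclusion is strict. We can repeat this step until we reach an index $h$ with $z=u_h$, and we must reach one because $\Omega(z)$ is finite. The inclusions show that $M_i$ contains $u_i,\dots,u_h$. Therefore $M_i=\{u_i,\dots,u_{i+k-1}\}$, and in the same way $M_i'=\{u_{i-k+1},\dots,u_i\}$.

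As $N[u_i]=M_i\cup M_i'$ and $\Gamma$ is connected, the walk visits every vertex. There are more than $2k$ vertices, since $\Gamma$ is not complete and (b) fails. Every block contains some $u_i$ without $u_{i-1}$, and so equals $M_i$. Finally, $G$ preserves closeness.
\end{proof}

\begin{proposition}\label{thick}
If $\Gamma$ is thick, then (d) holds.
\end{proposition}

\begin{proof}
Fix $u$, keep the notation of Lemma \ref{ends}, and put $Q=Q(u)$, $N^+=N^+(u)$ and $q=|Q|\ge3$.

\smallskip
{\bf Step 1: classes.}
For $x\in Q$, write $N[x]=N^+\setminus\{\sigma x\}$. Two non-adjacent vertices of $Q$ would contradict Lemma \ref{twins}. So any two vertices of $Q$ are adjacent, and hence close. The sets $Q(x)$ therefore partition the vertex set into \emph{classes} of size $q$. The map $\sigma$ is then defined on all vertices and commutes with $G$. Note that $\sigma x\notin Q(x)$ and $w_i=\sigma v_i$. Also
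\begin{equation}\label{inQ}
N[x]\subset N^+\quad\Longrightarrow\quad x\in Q,
\end{equation}
since such a vertex $x$ is equal or adjacent, and then close, to a vertex of $Q$.

Let $x\in N^+$. At least two vertices of $Q$ lie in $N[x]\subset N^+(x)$. For each $x'\in Q(x)$, one of these two lies in $N[x']$, so $x'\in N^+$. Thus every set $N^+(y)$ is a union of classes, and the relation $x\in N^+(y)$ is symmetric. It defines a graph $\Gamma^+$, obtained from $\Gamma$ by adding one edge $\{x,\sigma x\}$ at each vertex. In particular, $\sigma$ is an involution. We call these edges \emph{$\sigma$-pairs}.

\smallskip
{\bf Step 2: cells.}
A \emph{cell} is a maximal clique $C$ of $\Gamma^+$ which contains a block $M$ of $\Gamma$. It is a union of classes. If $x\in C\setminus M$, then $\sigma x\in M$. So $|C|-k$ is the number of $\sigma$-pairs in $C$, and deleting one vertex from each of these pairs always gives a block.

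Put $Q_i=Q(w_i)$. By extending a block through $u$ and $w_i$, choose a cell $C_i\supset Q\cup Q_i$. We have $Q_1\ne Q_2$, as otherwise $C_1$ would contain a block through $u,w_1,w_2$. Moreover,
\begin{equation}\label{meet}
C_1\cap C_2=Q.
\end{equation}
Indeed, any other class in $C_1\cap C_2$ would contain a vertex $z\ne\sigma u$. This vertex would lie in $Z$, whereas $Z\subset Q$.

Let $C$ be any cell containing $Q\cup Q_1$. We claim that every $\sigma$-pair in $C$ meets $Q$. If $\{x,\sigma x\}\subset C$ misses $Q$, then there are two blocks through $u$ and $w_1$ which differ only by the replacement of $x$ with $\sigma x$. These two vertices are partners at $u$, contrary to Lemma \ref{ends}(iii).

Take $g\in G$ with $gv_1=w_1$. Since $g$ commutes with $\sigma$, it exchanges $Q$ and $Q_1$. Applying the claim to $C_1$ and to $gC_1$, we see that the $\sigma$-pairs in $C_1$ are exactly those joining $Q$ to $Q_1$. The same argument applies to $C_2$. With $R_i=Q\cap\sigma Q_i$, we obtain
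$$|C_i|=k+|R_i|.$$
Both $|C_i|$ and $2k=|N^+|$ are multiples of $q$, so $q$ divides $2|R_i|$. The sets $R_1$ and $R_2$ are non-empty and disjoint. Hence they partition $Q$ and have the same size $\ell=q/2\ge2$. As $k+\ell$ is a multiple of $2\ell$ and is at least $4\ell$, we have $k=j\ell$ with $j\ge3$ odd. By \eqref{meet} and counting, $C_1\cup C_2=N^+$.

\smallskip
{\bf Step 3: parts.}
Call the non-empty sets $Q(x)\cap\sigma Q(y)$ \emph{parts}. Each class consists of two parts of size $\ell$. The parts are permuted by $\sigma$, and transitively by $G$. Define a graph $\Delta$ on the parts, in which two distinct parts are adjacent if they are joined in $\Gamma^+$ and are not exchanged by $\sigma$. It is connected, because $R_1$ and $\sigma R_1$ have the common neighbour $R_2$. The union of the parts in a clique of $\Delta$ is a clique of $\Gamma$, so $\Delta$ has clique number at most $j$.

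The closed neighbourhood of $R_i$ in $\Delta$ consists of the $2j-1$ parts in $N^+\setminus\sigma R_i$. The sets
$$C_1\setminus\sigma R_1,\qquad C_2\setminus R_2,\qquad C_2\setminus\sigma R_2$$
give three distinct cliques of size $j$ through $R_1$. The first two cover its closed neighbourhood and meet only in $R_1$. So $\Delta$ is critical and does not satisfy (a). It does not satisfy (b), since $\Gamma$ does not. The parts $R_1$ and $R_2$ are close in $\Delta$.

If $\Delta$ were thick, there would be a third part $R$ whose closed neighbourhood consists of parts in $N^+$. For $x\in R$ we would have $N^+(x)\setminus\sigma R\subset N^+$, and then $N^+(x)\subset N^+$, because both sets are unions of classes. This contradicts \eqref{inQ}. Thus $\Delta$ is thin.

By Proposition \ref{thin}, the parts can be labelled $P_i$, with $i\in\Z_m$ and $m>2j$, so that the blocks of $\Delta$ are the intervals of length $j$. Each class is a consecutive pair. So $m$ is even, we may take the classes to be $P_{2i}\cup P_{2i+1}$, and $G$ acts as stated in (d). For even $i$, the part $\sigma P_i$ is the neighbour of $P_{i+1}$ outside the closed neighbourhood of $P_i$, namely $P_{i+j}$.

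\smallskip
{\bf Step 4: blocks.}
Let $M$ be a block of $\Gamma$. If $M$ meets a part $P$, then by maximality it contains exactly one of $x$ and $\sigma x$ for every $x\in P$. So $M$ meets exactly $j$ of the sets $P\cup\sigma P$. Choosing in each of them a part which meets $M$, we obtain a block of $\Delta$, that is, an interval of length $j$.

If the choice is unique, then $M$ is a union of $j$ consecutive parts, which has the form in (d). Otherwise $M$ meets both $P_i$ and $P_{i+j}$ for some even $i$. Two choices which differ only at this place give intervals which differ only by the replacement of $i$ with $i+j$. As $m>2j$, they are $[i,i+j-1]$ and $[i+1,i+j]$. All the other choices are therefore forced, and $M$ again has the form in (d).
\end{proof}

Propositions \ref{thin} and \ref{thick} prove Theorem \ref{graphs}.

\section{The structure of the set}

When $G$ acts on $\Z_m$, we write $F_i=\{g\in G:g(0)=i\}$. A \emph{model} in $G$ is a pair $(S,L)$ of one of the following types, where $L$ is a compact open subgroup. Recall that in a discrete group this just means a finite subgroup.
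\begin{enumerate}[(a)]
\item $H$ is a compact open subgroup, $a\in G$, and
$$S=H\cup Ha,\qquad L=S\cap a^{-1}S.$$
Here $L$ is the stabilizer of the set of cosets $\{H,a^{-1}H\}$. We allow $a\in H$.
\item $G$ is compact, $t\notin L$, and $L\cup Lt$ is a subgroup. We have $SL=S$, and $G$ is the disjoint union of $S$ and $St$.
\item $G$ acts transitively on $\Z_m$ by maps $i\mapsto\pm i+c$, we have $2\le2k<m\le\infty$, and for some $i$,
$$S=F_i\cup\dots\cup F_{i+k-1},\qquad L=F_0.$$
\item $G$ acts transitively on $\Z_m$ by maps $i\mapsto i+2c$ and $i\mapsto1-i+2c$, where $m$ is even, $j\ge3$ is odd and $2j<m\le\infty$. The kernel $F_0$ is compact, $L$ is a proper subgroup of $F_0$, and $t\in F_j$ is such that $L\cup Lt$ is a subgroup. For some even $i$ and some $T\subset F_i$ with $TL=T$,
$$S=T\cup F_{i+1}\cup\dots\cup F_{i+j-1}\cup(F_{i+j}\setminus Tt).$$
\end{enumerate}

A left translation of $A$ does not change $A^{-1}A$, so the normalization in the next theorem loses nothing.

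\begin{theorem}\label{structure}
Let $A$ be a compact set which contains $1$ and generates $G$. Then $|A^{-1}A|<2|A|$ if and only if there is a model $(S,L)$ with
$$A\subset S\quad\text{and}\quad|S\setminus A|<|L|/2.$$
In that case one may take $L$ to be the stabilizer of $A^{-1}A$ and $S=AL$. With this choice, $A^{-1}A$ equals
$$S\cup a^{-1}S,\qquad G\setminus Lt,\qquad\bigcup_{r=1-k}^{k-1}F_r,\qquad\text{or}\qquad\Big(\bigcup_{r=1-j}^{j}F_r\Big)\setminus Lt,$$
according to the type of the model.
\end{theorem}

\begin{proof}
In each type, the displayed set has measure $2|S|-|L|$. We first check that it contains $S^{-1}S$, which proves sufficiency.

In type (a), $S^{-1}S=(H\cup a^{-1}H)S=S\cup a^{-1}S$. In type (b), $SLt=St$ is disjoint from $S$, so $S^{-1}S$ misses $Lt$. In type (c), $G$ preserves distances in $\Z_m$.

In type (d), a left translation allows us to take $i=0$. Let $g\in F_r$ with $0\le r\le j$. Then $g^{-1}$ maps $[0,j]$ onto $[-r,j-r]$ if $r$ is even, and onto $[r-j,r]$ if $r$ is odd. Both intervals lie in $[1-j,j]$. Also $F_rt=F_{r+j}$ for even $r$ and $F_rt=F_{r-j}$ for odd $r$. Together with $Tt^2=T$, this gives $S\cap St=\emptyset$. Since $SL=S$, the set $S^{-1}S$ misses $Lt$.

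Conversely, suppose that $D=A^{-1}A$ satisfies $|D|<2|A|$. Let $L$ be its stabilizer and put $S=AL$. By Theorem \ref{kneser}, $|D|=2|S|-|L|$, so $|S\setminus A|<|L|/2$. Once $(S,L)$ is known to be a model, the formula for $D$ follows by comparing measures, since all these sets are unions of left cosets of $L$.

Define a graph $\Gamma$ on $G/L$ by joining distinct cosets $xL$ and $yL$ when $x^{-1}y\in D$. It is connected, and $G$ acts on it vertex-transitively. Its blocks correspond to the maximum cliques of Section 3. By Theorem \ref{kneser}, $\Gamma$ is critical with $k=|S|/|L|$, and $S/L$ is a block. We go through the cases of Theorem \ref{graphs}.

{\bf Case} (a). The sets $x^{-1}S$ with $x\in S$ are maximum cliques containing $1$. So each of them is $S$ or $a^{-1}S$, for some fixed $a\in S$. Put $H=\{g:gS=S\}$. Then $S=H\cup Ha$. The subgroup $H$ is compact and has positive measure, so it is open. The sets $x^{-1}S$ cover $D$, so $|S\cap a^{-1}S|=2|S|-|D|=|L|$. Hence $S\cap a^{-1}S=L$.

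In Cases (b) and (d) we have an involution $\sigma$ of $G/L$ which commutes with $G$ and has no fixed point. In Case (b) it sends each vertex to its unique non-neighbour. Write $\sigma(L)=tL$, so that $\sigma(gL)=gtL$ for all $g$. Then $Lt\subset tL$, $t^2\in L$ and $t\notin L$. It follows that $t$ normalizes $L$ and that $L\cup Lt$ is a subgroup.

{\bf Case} (b). A block contains exactly one vertex of each pair $\{x,\sigma x\}$. So $G$ is the disjoint union of $S$ and $St$.

{\bf Case} (c). Choose the labels so that the vertex $L$ is $0$. The vertex $i$ is then the coset $F_i$, and $S$ is of type (c).

{\bf Case} (d). Choose the labels so that the vertex $L$ lies in $P_0$. The preimage of $P_i$ in $G$ is then $F_i$, the index of $L$ in $F_0$ is $\ell$, and $t\in F_j$. The description of the blocks says that $S$ is of type (d).
\end{proof}

\section{Normal periods}

We now return to finite sets. We use Tutte's Theorem \cite{tutte1,tutte2}, in the following form, which allows infinite graphs (see Djokovi\'c and Miller \cite{dm}): if a group acts faithfully and arc-transitively on a connected cubic graph with finite vertex stabilizers, then these stabilizers have order at most $48$.

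\begin{theorem}\label{periodic}
Let $A$ be a finite subset of a group, put $D=A^{-1}A$, and let $K$ be the largest normal subgroup of $G=\langle D\rangle$ with $KD=DK=D$.
\begin{enumerate}[(i)]
\item If $|D|<\frac74|A|$, then $|D|\le160|K|$.
\item There is a set with $|D|=\frac53|A|$ and $|D|=160|K|$.
\item There are arbitrarily large sets with $|D|=\frac74|A|$ and $K=\{1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), assume that $1\in A$ and keep the notation of the proof of Theorem \ref{structure}. Then $K$ is the largest normal subgroup of $G$ contained in $L$, and $L/K$ embeds in a vertex stabilizer of $\operatorname{Aut}\Gamma$. Since $|D|=(2k-1)|L|$ and $|A|\le k|L|$, we have $k\le3$.

If $k\le2$, then $\Gamma$ is a point, a cycle or a line. So $|L|\le2|K|$ and $|D|\le6|K|$, which is Hamidoune's bound.

Let $k=3$, so that $|D|=5|L|$. Case (d) does not occur, since it requires $k\ge6$. In Case (c), $|L|\le2|K|$. In Case (b), $\Gamma$ is the octahedron and $|L|\le8|K|$.

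In Case (a), $S=H\cup Ha$ and $2|H|=3|L|$. Consider the graph on $G/H$ whose edges are the sets $g\{H,a^{-1}H\}$. It is connected, because $H$ and $a$ generate $G$. The edge $\{H,a^{-1}H\}$ has stabilizer $L$, and its image under $g$ contains the vertex $H$ exactly when $g\in S$. So the graph is cubic. As $|L|$ does not divide $|H|$, some element of $L$ reverses this edge, and $G$ is arc-transitive. The kernel of the action is contained in $K$, so $|H|\le48|K|$ by Tutte's Theorem. Hence $|D|=\frac{10}3|H|\le160|K|$.

For (ii) and (iii) we use Example \ref{arc} with $k=3$ and $k=4$. In both cases $K$ fixes every edge, and so is trivial. For (ii), take Tutte's $8$-cage with its full automorphism group. It has $45$ edges and $1440$ automorphisms, so $|L|=32$, $|A|=96$ and $|D|=160$. For (iii), take the $4$-regular graph on $\Z_m\times\{0,1\}$, with $m\ge3$, in which $(i,x)$ is adjacent to $(i\pm1,y)$ for all $x,y$. The wreath product of $\Z_2$ with the dihedral group of order $2m$ acts on it faithfully and arc-transitively. Here $|A|=4\cdot2^{m-1}$ and $|D|=7\cdot2^{m-1}$.
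\end{proof}

\end{document}
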